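\documentclass[pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\begin{document}

\title{Thresholds for the cascade of Fock-space vortices in a pair of periodically driven Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two periodically driven Bose-Einstein condensates (BECs) in a double well feel an artificial magnetic field in Fock space. Numerical work has shown that their ground state acquires vortices one after another when the attractive interaction $u$ exceeds unity. We solve for this cascade at large atom number $N$. An exact operator identity reduces the driven system to a quartic Hamiltonian in the lowest Landau level, whose ground-state crossings we find in closed form. For identical species at field strength $w$, the $\ell$th transition occurs at $u_\ell=1+[2\sqrt2\,\ell+(1-w)(3+w)]/(2wN)+\mathcal O(N^{-2})$. For species with different atom numbers, tunneling rates and interactions, the transitions remain exact crossings and lie on equally spaced parallel lines. The vortex states survive the limit $N\to\infty$ at fixed $N(u-1)$, but they are not eigenstates of angular momentum. The charge of the central vortex is $\ell$ modulo four, the mean angular momentum grows as $\sqrt2\,\ell$, and the linear entanglement entropy between the BECs tends to $3/4$.
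\end{abstract}

\maketitle

\section{Introduction}

A quantum simulator can trade spatial dimensions for other degrees of freedom \cite{boada,ozawa}. Occupation numbers are a natural choice for bosons, because a few highly occupied modes already span a large Fock-state lattice (FSL) \cite{wang,deng}. Mumford showed that two Bose-Einstein condensates (BECs) sharing a double well form a two-dimensional FSL, and that a periodic drive threads this lattice with magnetic flux \cite{mumford22}.

Mumford, Kamp and O'Dell studied the weak-field regime of this system \cite{mko}. They derived a quadratic Hamiltonian like that of a rotating trap, which loses its confinement when the scaled attraction $u$ reaches one. Just beyond this point their numerics show a staircase of vortex states, with jumps in angular momentum and entanglement. The quadratic theory cannot locate the steps. Fits in $1/N$ to the first three indicated that they merge at $u=1$, and departures from quantized plateaus were attributed to the finite size of the lattice.

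Repeated ground-state crossings are familiar elsewhere. They occur in rotating anharmonic traps \cite{lundh,kavoulakis}, and interference between tunneling paths produces them in biaxial spins \cite{garg,kececioglu} and parametric oscillators \cite{marthaler}. In a Kerr oscillator with a two-photon drive, the crossings are equally spaced in detuning and independent of the drive strength \cite{ruiz,venkatraman}. The effect of four-photon terms has been studied classically and numerically \cite{iachello,prado}. Infinite sequences of crossings have also been proved for certain magnetic multiwell potentials in semiclassical limits \cite{helffer,buck}. We know of no prediction for the transition points of the driven BECs.

In this paper we derive those points, Eqs.~\eqref{eq:lines} and \eqref{eq:ul}, for every step of the staircase and any fixed field strength. The two species need not be alike, and the result holds for the Floquet operator itself, with a controlled error. The quartic terms which stabilize the vortices turn out to have only the symmetry of a square. Their anisotropy is as large as the level spacing however large $N$ is, so it changes the vortex states even in the thermodynamic limit.

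Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:eff} reduces it to one degree of freedom. Section~\ref{sec:res} contains the spectrum, the transition points, the angular momentum and the entanglement. We conclude in Sec.~\ref{sec:con}. Four appendices supply the proofs that are not given in the main text.

\section{Model}\label{sec:model}

Species $i=1,2$ consists of $N_i$ atoms in two modes and is represented by a spin of length $N_i/2$ \cite{milburn}. We call the spins $\bm J$ and $\bm S$. Their $z$ components are half the population differences between the wells, and these label the sites of the FSL. The driving cycle of Ref.~\cite{mko} is
\begin{equation}
U_F=e^{-iH_-T/4}e^{-iH_J\delta t}e^{-iH_+T/2}e^{-iH_S\delta t}e^{-iH_-T/4},
\label{eq:UF}
\end{equation}
where we allow each species its own parameters,
\begin{gather}
H_\pm=-U_1J_z^2-U_2S_z^2\pm WJ_zS_z,\nonumber\\
H_J=-\Omega_1J_x,\qquad H_S=-\Omega_2S_x .
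\end{gather}
Exchanging the wells inverts the FSL and commutes with $U_F$. We write the corresponding parity as $(-1)^p$, with $p=0,1$.

We use units with $\hbar=\sqrt{\Omega_1\Omega_2}=1$ and define $N=\sqrt{N_1N_2}$, $\theta=WT/4$ and
\begin{equation}
w=N\theta,\qquad u_i=\frac{U_iN_iT}{\Omega_i\delta t}.
\end{equation}
For identical species these are the $w$ and $u$ of Ref.~\cite{mko}. The distance from the critical point $u_1=u_2=1$ will be measured by
\begin{equation}
b_i=\frac{w\rho_i}{2}\left[2N_i(u_i-1)+2+w_i-\frac{3}{w_i}\right],
\label{eq:bi}
\end{equation}
where $w_i=w/\Omega_i$ and $\rho_1=1/\rho_2=(\Omega_1N_2/\Omega_2N_1)^{1/4}$. We also set
\begin{equation}
b=(b_1+b_2)/2,\qquad g=(b_1-b_2)/2 .
\end{equation}
Identical species have $g=0$, and if $w=1$ then $b=N(u-1)$.

Throughout, $N$ is large, the $b_i$ are bounded, and $w$, $\Omega_1$ and $N_1/N_2$ stay in compact subsets of $(0,\infty)$. The symbols $C$ and $c$ denote positive constants that depend only on these ranges. We also assume
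\begin{equation}
\delta t\,(\Omega_1N_1+\Omega_2N_2)\le4 .
\label{eq:dt}
\end{equation}
This keeps the quasienergies $E$, defined by the eigenvalues $e^{-iE\delta t}$ of $U_F$, inside $(-\pi/\delta t,\pi/\delta t)$. The ground state is the state with the lowest $E$. The values $\delta t=0.01$ and $N=60,90$ used in Ref.~\cite{mko} satisfy Eq.~\eqref{eq:dt}.

\section{Effective Hamiltonian in Fock space}\label{sec:eff}

Conjugating $\bm J$ by $e^{i\theta J_zS_z}$ and $\bm S$ by its inverse gives two new spins,
\begin{align}
F_1&=X_1+iY_1=J_+e^{i\theta S_z},& Z_1&=J_z,\nonumber\\
F_2&=X_2+iY_2=S_+e^{-i\theta J_z},& Z_2&=S_z .
\end{align}
With $T_i=-\Omega_iX_i$ and $V=-\sum_i\Omega_iu_iZ_i^2/N_i$, Eq.~\eqref{eq:UF} is exactly
\begin{equation}
U_F=e^{-i\delta tV/4}e^{-i\delta tT_1}e^{-i\delta tV/2}e^{-i\delta tT_2}e^{-i\delta tV/4}.
\label{eq:split}
\end{equation}
For short pulses its generator is $H=T_1+T_2+V$, the lattice Hamiltonian of Refs.~\cite{mumford22,mko} up to a reflection of the FSL.

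Two identities allow us to rearrange $H$ without approximation. Let $s_i=(N_i+1)/2$ and $s=\sqrt{s_1s_2}$, and define $\nu_i=s_i-X_i\ge1/2$ and
\begin{align}
x_1&=Z_1/\sqrt{s_1},&\pi_1&=-Y_1/\sqrt{s_1},\nonumber\\
x_2&=-Z_2/\sqrt{s_2},&\pi_2&=Y_2/\sqrt{s_2}.
\end{align}
The Casimir relation $X_i^2+Y_i^2+Z_i^2=s_i^2-1/4$ becomes
\begin{equation}
\nu_i=\frac{x_i^2+\pi_i^2}{2}+\frac{\nu_i^2+1/4}{2s_i}.
\label{eq:cas}
\end{equation}
Next, $F_1F_2=e^{2i\theta}F_2F_1$ and $F_1F_2^\dagger=e^{-2i\theta}F_2^\dagger F_1$. Equivalently,
\begin{align}
[F_1,F_2]&=i\tan\theta\,\{F_1,F_2\},\nonumber\\
[F_1,F_2^\dagger]&=-i\tan\theta\,\{F_1,F_2^\dagger\}.
\label{eq:FF}
\end{align}
Combining these with their adjoints gives the second identity,
\begin{equation}
[\pi_1,\pi_2]=\frac{i\tan\theta}{s}\{s_1-\nu_1,s_2-\nu_2\}.
\label{eq:comm}
\end{equation}

We insert Eq.~\eqref{eq:cas} into $T_i=\Omega_i(\nu_i-s_i)$ and use Eq.~\eqref{eq:comm} to complete the square with $A=(\sqrt{\Omega_1}\pi_1+i\sqrt{\Omega_2}\pi_2)/\sqrt2$. The result, exact for all $N_1$ and $N_2$, is
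\begin{gather}
H=E_0+A^\dagger A+\frac{\mathcal V}{2s},\label{eq:sos}\\
\mathcal V=\sum_ir_i\left(\nu_i^2-\tilde w_i\nu_i-\lambda_ix_i^2\right)+\tan\theta\,\{\nu_1,\nu_2\}.\nonumber
\end{gather}
Here $E_0=s\tan\theta-\sum_i\Omega_i[s_i-1/(8s_i)]$, and
\begin{align}
r_i&=\Omega_is/s_i\simeq\rho_i^2,\nonumber\\
\tilde w_i&=2s\tan\theta/\Omega_i\simeq w_i,\nonumber\\
\lambda_i&=s_i(2s_iu_i/N_i-1)\simeq[N_i(u_i-1)+1]/2,
\end{align}
where $\simeq$ omits $\mathcal O(1/N)$. Equation~\eqref{eq:cas} implies $x_i^2\le2\nu_i$, so for large $N$
\begin{equation}
\mathcal V\ge c\,(\nu_1^2+\nu_2^2)-C .
\label{eq:coer}
\end{equation}
Thus $\mathcal V$ confines the state, while $A^\dagger A$ forces it into the lowest Landau level (LLL).

As $N\to\infty$ the $x_i$ become continuous coordinates with canonical momenta $p_i$, and
\begin{equation}
\pi_1\to p_1+\frac w2x_2,\quad\pi_2\to p_2-\frac w2x_1,\quad\nu_i\to\frac{x_i^2+\pi_i^2}2 .
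\label{eq:lim}
\end{equation}
We call the limits of $A$ and $\mathcal V$ respectively $A_0$ and $\mathcal V_0$, and let $\Pi$ project onto the LLL, $A_0\psi=0$. The projection of $\mathcal V_0$ is a standard calculation \cite{girvin}. The guiding-center coordinates $R_1=x_1+\pi_2/w$ and $R_2=x_2-\pi_1/w$ commute with the $\pi_i$ and obey $[R_1,R_2]=-i/w$. In the LLL $\langle\pi_i^2\rangle=w_i/2$, and odd moments of the $\pi_i$ vanish. Using $w_1w_2=w^2$ and dropping constants,
\begin{gather}
\Pi x_i^2\Pi=R_i^2,\qquad\Pi\nu_i\Pi=R_i^2/2,\nonumber\\
\Pi\nu_i^2\Pi=\tfrac14\left[R_i^4+(w_i+3/w_i)R_i^2\right].
\end{gather}
In terms of the canonical pair $Q=\sqrt{w\rho_1}R_1$ and $P=-\sqrt{w\rho_2}R_2$, we obtain $\Pi\mathcal V_0\Pi=K/(4w^2)+\text{const}$, where
\begin{equation}
K(b,g)=Q^4+P^4-2b_1Q^2-2b_2P^2 .
\label{eq:K}
\end{equation}
All the microscopic parameters enter $K$ through the two numbers in Eq.~\eqref{eq:bi}.

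\section{Results}\label{sec:res}

\subsection{Eigenenergies and eigenstates}

The operator $K$ is elliptic in $(Q,P)$, so it has a discrete spectrum and Schwartz eigenfunctions \cite{shubin}. Let $\varepsilon_{p,k}$ be its $k$th eigenvalue in the parity sector $p$, and let $E_{p,k}$ be the corresponding quasienergy of $U_F$. In Appendices~\ref{app:limit} and \ref{app:floq} we prove that for each fixed $k$
\begin{equation}
E_{p,k}=E_{\rm ref}+\frac{\varepsilon_{p,k}}{4w^2N}+o(N^{-1}),
\label{eq:spec}
\end{equation}
with $E_{\rm ref}$ independent of $p$ and $k$. The error is $\mathcal O(N^{-2})$, uniformly on any compact set of parameters where $\varepsilon_{p,k}$ is nondegenerate within its sector. When the lowest level of a sector is nondegenerate, its eigenvector converges to the corresponding LLL state. The level spacing is of order $1/N$, compared with $N^{-1/3}$ for a single critical junction \cite{dusuel}.

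With $a=(Q+iP)/\sqrt2$, $K$ is a Kerr oscillator with simultaneous two-photon and four-photon drives. It is quadratic in the su(1,1) generators $M_0=(a^\dagger a+\frac12)/2$, $M_-=M_+^\dagger=a^2/2$ and $M_1=(M_++M_-)/2$:
\begin{equation}
K=8\left(M_0^2+M_1^2-bM_0-gM_1\right).
\label{eq:su11}
\end{equation}
Such Hamiltonians can be represented by second-order differential operators \cite{ulyanov}. We use the representation
\begin{equation}
M_0=-i\partial_\varphi,\qquad M_\pm=e^{\pm i\varphi}(-i\partial_\varphi\pm\kappa),
\label{eq:rep}
\end{equation}
with $\kappa=1/4$ or $3/4$. The eigenvalue equation for $K$ becomes
\begin{equation}
f''=\alpha f'+\frac{\kappa\cos^2\varphi-\kappa^2\sin^2\varphi-i\kappa g\sin\varphi-\varepsilon/8}{1+\cos^2\varphi}f,
\label{eq:ode}
\end{equation}
where
\begin{equation}
\alpha=\frac{(1+2\kappa)\sin\varphi\cos\varphi+i(b+g\cos\varphi)}{1+\cos^2\varphi}.
\label{eq:alpha}
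\end{equation}
The imaginary part of $\alpha$ acts as a vector potential on a ring. Its flux is
\begin{equation}
\frac1{2i}\int_0^{2\pi}\alpha\,d\varphi=\frac{\pi b}{\sqrt2},
\label{eq:flux}
\end{equation}
which depends on neither $g$ nor $\varepsilon$.

Appendix~\ref{app:hill} turns this observation into a spectral condition similar to Chambers' relation for the Harper model \cite{chambers}. There is an analytic function $\Delta(\varepsilon;b,g)$, real for real arguments and tending to $+\infty$ as $\varepsilon\to-\infty$, such that
\begin{equation}
\Delta(\varepsilon;b,g)=2(-1)^p\sin\frac{\pi b}{\sqrt2}
\label{eq:disc}
\end{equation}
holds if and only if $\varepsilon$ is an eigenvalue of $K(b,g)$ in sector $p$ or of $K(-b,g)$ in sector $1-p$. We also show there that the levels in sector $p$ are all nondegenerate, except possibly when
\begin{equation}
g=0\quad\text{and}\quad b/\sqrt2=p+\tfrac32+2j,\quad j=0,1,\dots
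\label{eq:exc}
\end{equation}

\subsection{Ground-state vortex transitions}

Let $e_p$ be the lowest eigenvalue of $K$ in sector $p$, and let $e=\min(e_0,e_1)$. Suppose first that $b>0$. Then $K(-b,g)=K(b,g)+16bM_0\ge K(b,g)+4b$. Hence $e$ is the smallest solution of Eq.~\eqref{eq:disc} for either value of $p$, and it is not an eigenvalue of $K(-b,g)$. Since $\Delta$ descends continuously from $+\infty$, it reaches the larger of the two right-hand sides first, so
\begin{equation}
\Delta(e;b,g)=2\left|\sin(\pi b/\sqrt2)\right| .
\end{equation}
For $\sqrt2\,\ell<b<\sqrt2(\ell+1)$ the ground state therefore has parity $(-1)^\ell$. It is unique, because at the points \eqref{eq:exc} sector $p$ is not the one containing the ground state. At $b=\sqrt2\,\ell$ with $\ell\ge1$, both sectors contain exactly one ground state.

These crossings are transversal. Equation~\eqref{eq:disc} shows that $d=e_1-e_0$ can vanish only where $b/\sqrt2$ is an integer. There $e_0$ and $e_1$ are nondegenerate within their sectors, and hence analytic. We differentiate Eq.~\eqref{eq:disc} along both levels and subtract. At any zero of $d$ this gives
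\begin{equation}
\partial_\varepsilon\Delta\;\partial_bd=-2\sqrt2\,\pi\cos\frac{\pi b}{\sqrt2}\ne0 .
\label{eq:trans}
\end{equation}

Equation~\eqref{eq:trans} also settles the case $b\le0$. By the implicit function theorem, the zeros of $d$ form an open and closed subset of each line $b/\sqrt2\in\mathbb Z$. They therefore fill the line or miss it entirely. At $g=0$ and $b\le0$, the oscillator vacuum gives $e_0\le3/2-2b$, while $M_0\ge3/4$ in the odd sector gives $e_1\ge9/2-6b$. Thus $d>0$ on the whole half plane $b\le0$.

We can now return to finite $N$. On compact sets, transversality bounds $|d|$ from below by a constant times the distance from $b$ to the nearest of $\sqrt2,2\sqrt2,\dots$. By Eq.~\eqref{eq:spec}, the two lowest quasienergies of opposite parity are ordered like $e_0$ and $e_1$ whenever this distance exceeds $C/N$. Their derivatives with respect to $b$ also converge (Appendix~\ref{app:floq}), so they cross just once in each remaining strip.

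This proves our main result. \emph{For large $N$, as $b$ increases through a bounded range at fixed $g$, the ground state of $U_F$ is unique except at one point near each $b=\sqrt2\,\ell$, $\ell=1,2,\dots$. At that point two levels cross exactly, and the parity changes from $(-1)^{\ell-1}$ to $(-1)^\ell$. The crossings satisfy}
\begin{equation}
\sum_{i=1}^2\rho_i\Big[2N_i(u_i-1)+2+w_i-\frac3{w_i}\Big]=\frac{4\sqrt2\,\ell}{w}+\mathcal O\Big(\frac1N\Big).
\label{eq:lines}
\end{equation}
To this order the transitions form equally spaced parallel lines in the $(u_1,u_2)$ plane. An LLL wave function is a Gaussian times a holomorphic function, so each crossing changes the charge of the vortex at the origin between even and odd.

For identical species Eq.~\eqref{eq:lines} reads
\begin{equation}
u_\ell=1+\frac{2\sqrt2\,\ell+(1-w)(3+w)}{2wN}+\mathcal O(N^{-2}),
\label{eq:ul}
\end{equation}
and at $w=1$ it is simply $u_\ell=1+\sqrt2\,\ell/N+\mathcal O(N^{-2})$. This establishes the merging of all the steps anticipated in Ref.~\cite{mko}, and it gives the rate. For $w>(4+2\sqrt2)^{1/2}-1\approx1.61$, the first vortex enters \emph{below} the centrifugal limit $u=1$.

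At $w=1$ and $N=90$, the leading terms give $u_1=1.0157$, $u_2=1.0314$ and $u_3=1.0471$ for the first three steps. Reference~\cite{mko} reports vortex charges $0$, $1$ and $2$ at $u=1.015$, $1.020$ and $1.035$, in agreement with these values. For $N=60$ it finds the lowest state near unit angular momentum at $u=1.05$, which is $0.003$ above our leading estimate of the second step. That offset is about $10/N^2$, and we have not computed the coefficient of the $N^{-2}$ term.

\subsection{Vortex charge and angular momentum}

For the rest of this section the species are identical, and $N\to\infty$ is taken first at fixed $b$. The state $|n\rangle$ with $a^\dagger a=n$ has the wave function $z^ne^{-w|z|^2/4}$, where $z=x_1+ix_2$. The many-body angular momentum of Ref.~\cite{mko}, $L=(2/N)(J_zS_y-S_zJ_y)$, obeys $\langle L\rangle\to\langle a^\dagger a\rangle$. However,
\begin{equation}
K=3\hat n^2+(3-4b)\hat n+\tfrac12\left(a^4+a^{\dagger4}\right)+\tfrac32-2b,
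\label{eq:Kn}
\end{equation}
with $\hat n=a^\dagger a$, conserves only $q=n\bmod4$.

At $g=0$, Eq.~\eqref{eq:ode} has period $\pi$. Its discriminant over this shorter period (Appendix~\ref{app:hill}) obeys Eq.~\eqref{eq:disc} with the right-hand side replaced by
\begin{equation}
2\cos\left[\frac\pi2\left(q+\frac12-\frac b{\sqrt2}\right)\right].
\label{eq:quarter}
\end{equation}
As before, the ground state for $b>0$ maximizes this quantity, so $q=\ell\bmod4$ between the $\ell$th and $(\ell+1)$th transitions. Within the sector, $K$ is tridiagonal with nonzero off-diagonal elements, so an eigenvector must have a nonzero amplitude on $|q\rangle$. The wave function therefore vanishes at the origin exactly as $z^q$. The central charge runs through $0,1,2,3,0,1,\dots$, and \emph{a central vortex of charge four or more never forms} in the limiting state.

The Hellmann-Feynman theorem gives $\langle L\rangle=-\frac14\partial_be-\frac12$. The function $e(b)$ is strictly concave, since no number state is an eigenvector of Eq.~\eqref{eq:Kn}. Consequently $\langle L\rangle$ rises along every plateau, and by Eq.~\eqref{eq:trans} it jumps upward at every transition.

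The first jump can be evaluated explicitly by a factorization like the one used for Kerr cat states \cite{puri}. At $b=\sqrt2$,
\begin{equation}
K=8B^\dagger B-\tfrac32,\quad B=\tfrac14\big[(\sqrt2+1)a^2+(\sqrt2-1)a^{\dagger2}\big].
\end{equation}
The two solutions of $B\sum_nc_n|n\rangle=0$ start at $n=0$ and $n=1$, and their weights obey
\begin{equation}
\frac{|c_{n+4}|^2}{|c_n|^2}=(\sqrt2-1)^4\,\frac{(n+1)(n+2)}{(n+3)(n+4)} .
\label{eq:cn}
\end{equation}
Summing these series shows that $\langle L\rangle$ jumps from $0.020$ to $1.036$. The plateaus are therefore not quantized, even at $N=\infty$.

The discrepancy grows higher on the staircase. For $b>0$, a coherent trial state at $Q=P=\sqrt b$ gives
\begin{equation}
e+2b^2\le4b+\tfrac32 .
\label{eq:trial}
\end{equation}
Equation~\eqref{eq:su11} gives $K+2b^2\ge2(\hat n+\frac12-b)^2$. Together these imply $\langle(\hat n+\frac12-b)^2\rangle\le2b+\frac34$, and so on the $\ell$th plateau
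\begin{equation}
\langle L\rangle=\sqrt2\,\ell+\mathcal O(\sqrt\ell).
\end{equation}
On average, each step and its plateau add $\sqrt2$ units of angular momentum.

\subsection{Entanglement entropy between the two BECs}

The linear entropy $S_L=1-\mathrm{Tr}\,\varrho^2$ of the reduced state $\varrho$ of one species converges together with the ground state. Reference~\cite{mko} compared it with the entropy of $|\ell\rangle$. Since $a^\dagger=(d_1^\dagger+id_2^\dagger)/\sqrt2$, where $d_i=\sqrt w\,(x_i/2+ip_i/w)$ acts on species $i$ alone, that state has binomial Schmidt weights. Its entropy is $1-4^{-\ell}\binom{2\ell}{\ell}$, which tends to one.

The true ground state behaves similarly at the first step. Just below it, Eq.~\eqref{eq:cn} gives a weight $|c_0|^2>0.995$ on the product state $|0\rangle$, so $S_L<0.01$. On any plateau with odd $\ell$, the wave function has one part even in $x_1$ and odd in $x_2$, and another with the reverse symmetry. A quarter turn exchanges the two parts, so they have equal weight. Then $\varrho$ consists of two blocks of trace $1/2$, and $S_L\ge1/2$.

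At large $b$ the behavior is different. The ground state splits into four coherent wave packets at $Q=\pm\sqrt b$, $P=\pm\sqrt b$, and in Appendix~\ref{app:ent} we show that
\begin{equation}
\lim_{b\to\infty}\,\lim_{N\to\infty}S_L=\frac34 .
\label{eq:sat}
\end{equation}
The two BECs approach a maximally entangled state of Schmidt rank four.

\section{Conclusion and Discussion}\label{sec:con}

The vortex cascade of two driven BECs has a nontrivial thermodynamic limit once the interaction is measured by $N(u-1)$. In this limit its transitions are fixed by a single flux, Eq.~\eqref{eq:flux}. That flux does not depend on the asymmetry $g$, so a mismatch between the species does not turn the crossings into avoided ones or spoil their equal spacing. Because the wells are exchanged by an exact symmetry, the transitions are true level crossings at finite $N$ as well.

The loss of angular momentum quantization does not require the wave function to reach the edge of the FSL. The states considered here extend over only $\mathcal O(\sqrt N)$ sites in each direction. The cause is that each BEC supplies its own quartic term, so that the confinement has the form $x_1^4+x_2^4$ instead of $(x_1^2+x_2^2)^2$.

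Our error bounds hold for any fixed range of $\ell$. We have not estimated how their constants grow with $\ell$, and we make no claim about the crossings at fixed $u>1$. Locating those would require control of exponentially small tunnel splittings beyond the LLL approximation.

\appendix

\section{Derivation of Eq.~\eqref{eq:spec} for $H$}\label{app:limit}

We identify the eigenstate of $J_x$ with eigenvalue $N_1/2-k$ with the $k$th state of an oscillator $c_1$, and do the same for $\bm S$. This embeds every finite system in $L^2(\mathbb R)\otimes L^2(\mathbb R)$ and preserves parity. With $p_1=-J_y/\sqrt{s_1}$ and $p_2=S_y/\sqrt{s_2}$, the Holstein-Primakoff formulas \cite{holstein} are $J_x=s_1-c_1^\dagger c_1-\frac12$, its analog for $S_x$, and
\begin{equation}
\frac{x_i+ip_i}{\sqrt2}=\left(1-\frac{c_i^\dagger c_i+1}{2s_i}\right)^{1/2}c_i .
\label{eq:hp}
\end{equation}

\emph{Trial states.} Truncating a Schwartz function $\phi$ to the physical subspace changes it by less than any power of $1/N$. We expand Eq.~\eqref{eq:hp} and the phases in $F_i$, noting that $\theta Z_i$ is $\mathcal O(N^{-1/2})$ times $x_i$. The Taylor remainders are bounded by moments of $c_i^\dagger c_i$ in $\phi$. This gives Eq.~\eqref{eq:lim} on $\phi$ with errors $\mathcal O(1/N)$, and also
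\begin{equation}
(H-E_0)\phi=\left(A_0^\dagger A_0+N^{-1}H_1\right)\phi+\mathcal O(N^{-2})
\label{eq:exp}
\end{equation}
in norm, where $H_1$ is a polynomial in the $x_i$ and $p_i$. If $\phi$ lies in the LLL, then $A\phi=\mathcal O(1/N)$. Equation~\eqref{eq:sos} therefore identifies $\Pi H_1\Pi=\Pi\mathcal V_0\Pi$.

Let $\phi$ be an eigenfunction of this operator with eigenvalue $v$, and set
\begin{equation}
\phi_1=-(A_0^\dagger A_0)^{-1}(1-\Pi)H_1\phi .
\end{equation}
This is a Schwartz function, because $H_1\phi$ occupies finitely many Landau levels and these are spaced by $w$. By Eq.~\eqref{eq:exp},
\begin{equation}
\left\|(H-E_0-v/N)(\phi+\phi_1/N)\right\|=\mathcal O(N^{-2}).
\label{eq:quasi}
\end{equation}
Using these trial states in the min-max principle gives the upper bound in Eq.~\eqref{eq:spec}.

\emph{Lower bound.} Take normalized states $\psi_N$ with $N\langle H-E_0\rangle\le C$. Equations~\eqref{eq:sos} and \eqref{eq:coer} show that $\|\nu_i\psi_N\|\le C$ and $\|A\psi_N\|\to0$. The angle $\beta=\theta S_z$ commutes with $\nu_1$ and $Y_1$, so
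\begin{align}
s_1-J_x&=\nu_1\cos\beta+s_1(1-\cos\beta)-Y_1\sin\beta\nonumber\\
&\le\nu_1+\tfrac12\pi_1^2+s_1\beta^2\le C(\nu_1+\nu_2),
\label{eq:num}
\end{align}
and similarly for $S_x$. The mean oscillator numbers are thus bounded, and a subsequence of $\psi_N$ converges in norm to some $\psi$.

Taking inner products with finite combinations of oscillator states shows that $A_0\psi=0$. It also shows that the bounded sequences $\nu_i\psi_N$, $x_i\psi_N$, $\pi_i\psi_N$ and $p_i\psi_N$ converge weakly to the limiting operators applied to $\psi$. In particular $\langle\nu_i\rangle$ converges, and then so does $\langle x_i^2\rangle+\langle\pi_i^2\rangle$, by Eq.~\eqref{eq:cas}. Each of these two terms is lower semicontinuous under weak convergence, so each converges separately. Hence $x_i\psi_N$ converges in norm. Lower semicontinuity of $\|\nu_i\psi_N\|$ now gives
\begin{equation}
\liminf_{N\to\infty}N\langle H-E_0\rangle_{\psi_N}\ge\langle\mathcal V_0\rangle_\psi .
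\label{eq:liminf}
\end{equation}

We apply this to the span of the lowest $k$ eigenvectors in a parity sector. Their limits remain orthonormal, so the min-max principle gives the lower bound in Eq.~\eqref{eq:spec}. The argument applies along any convergent sequence of parameters, which makes the convergence uniform.

If a limiting eigenvalue $v$ is nondegenerate in its sector, then for a small $c$ exactly one level of $H$ in that sector lies within $c/N$ of $E_0+v/N$. Equation~\eqref{eq:quasi} places this level within $\mathcal O(N^{-2})$ of that value. If $v$ is also the lowest eigenvalue of the sector, Eq.~\eqref{eq:liminf} shows that any sequence in the sector with $N\langle H-E_0\rangle\to v$ converges to $\phi$, up to phases. Finally, $L=(2s/N)(x_1p_2-x_2p_1)$. Its mean converges, because $x_i\psi_N$ converges in norm and $p_i\psi_N$ converges weakly.

\section{Derivation of Eq.~\eqref{eq:spec} for $U_F$}\label{app:floq}

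Equation~\eqref{eq:split} can be written $U_F=GU_SG^\dagger$, with $G=e^{-i\delta tV/4}e^{-i\delta tT_1/2}$ and
\begin{equation}
U_S=e^{-i\delta tT_1/2}e^{-i\delta tV/2}e^{-i\delta tT_2}e^{-i\delta tV/2}e^{-i\delta tT_1/2}.
\end{equation}
All the factors conserve parity. Equation~\eqref{eq:dt} gives $\delta t(\|T_1\|+\|T_2\|+\|V\|)\le3+\mathcal O(1/N)$, so the spectrum of $U_S$ stays away from $-1$. We write $U_S=e^{-i\delta tH_S}$ using the principal logarithm.

Consider polynomials in $X_i/N$, $Y_i/N$ and $Z_i/N$ with bounded degrees and coefficients. By the spin algebra and Eq.~\eqref{eq:FF}, this class is closed under $N[\,\cdot\,,\cdot\,]$. Every nested commutator of $T_1$, $T_2$ and $V$ of a given order is therefore $N$ times such a polynomial, and has norm $\mathcal O(N)$.

Since $U_S$ is a symmetric product, the Baker-Campbell-Hausdorff formula gives $U_S=e^{-i\delta t(H+\delta t^2H_2)}+\mathcal O(\delta t^4N)$, where $H_2$ is a combination of double commutators. The error is bounded as in Ref.~\cite{childs}. The generators $i(\partial_{\delta t}U)U^\dagger$ of the two unitaries agree through order $\delta t^2$, their Taylor remainders are unitary conjugates of higher nested commutators, and Duhamel's formula integrates the difference. A contour integral shows that the logarithm is Lipschitz in operator norm on unitaries whose spectra stay away from $-1$. As $\delta t=\mathcal O(1/N)$,
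\begin{equation}
H_S=H+\delta t^2H_2+\mathcal O(N^{-2}).
\end{equation}

Next we write $H_2/N$ as a polynomial in $\nu_i/N$, $Y_i/N$ and $Z_i/N$. The square of each of these operators is at most $C\nu_i/N$. Terms linear in $Y_i$ or $Z_i$ are excluded by parity. The Cauchy-Schwarz inequality, applied to the first and last factors of each higher monomial, then gives a number $h_N$ with
\begin{equation}
\pm(H_2-h_N)\le C(\nu_1+\nu_2)\le C\,[N(H-E_0)+C],
\end{equation}
where the last step uses Eq.~\eqref{eq:coer}. It follows that $H_S-E_0-\delta t^2h_N$ lies between the two operators $(1\pm C/N)(H-E_0)\pm C/N^2$. By the min-max principle, the low levels of $H_S$ and $H$ differ by a common shift plus $\mathcal O(N^{-2})$. The lowest eigenvectors of $H_S$ satisfy $N\langle H-E_0\rangle\to v$, so Appendix~\ref{app:limit} gives their convergence too.

The eigenvectors of $U_F$ follow by applying $G$. Up to constants, $T_1$ and $V$ are bounded by $C(\nu_1+\nu_2)$, so $G$ changes a low-lying state by a phase and a vector of vanishing norm. The commutators of $\nu_1+\nu_2$ with $T_1$ and $V$ are proportional to $\tan\theta\{Y_1,Y_2\}$ and to sums of $\{Y_i,Z_i\}/N_i$. These obey the same bound, so $\langle\nu_1+\nu_2\rangle$ remains bounded under $G$, and by Eq.~\eqref{eq:num} so does $\langle p_i^2\rangle$. Moreover, $G$ leaves $x_2$ unchanged and rotates $x_1$ into $\pi_1$ by an angle $\mathcal O(1/N)$. Thus $\langle x_i^2\rangle$ and $\langle L\rangle$ keep their limits.

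Finally, let $\psi$ be an eigenvector of $U_S$ that is nondegenerate in its sector. Differentiating the product gives $\partial E/\partial u_i$ as the average of $\langle\partial V/\partial u_i\rangle$ over the two states $e^{\pm i\delta tT_1/2}\psi$. For the lowest state of a sector this tends to $-\Omega_i\langle x_i^2\rangle/2$, which is the Hellmann-Feynman derivative of the limiting problem. Hence $4w^2N\partial_b$ of the difference between the lowest odd and even quasienergies converges uniformly to $\partial_bd$ near each crossing.

\section{Derivation of Eqs.~\eqref{eq:disc} and \eqref{eq:exc}}\label{app:hill}

In the oscillator representation, $|n\rangle$ has $M_0=\mu=(2n+1)/4$. The product of the matrix elements of $M_+$ and $M_-$ between $\mu$ and $\mu+1$ is $(\mu+\frac14)(\mu+\frac34)$. Equation~\eqref{eq:rep} gives the same product on the functions $e^{i\mu\varphi}$, for either value of $\kappa$. The two representations are thus related by a diagonal rescaling. This rescaling and its inverse grow at most like powers of $\mu$, so they preserve rapidly decreasing sequences.

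\emph{The discriminant.} Set $\kappa=1/4$, and let $\mathcal K$ be the differential operator obtained from Eq.~\eqref{eq:su11}. Consider it on smooth functions with Fourier indices $\mu\in(2p+1)/4+\mathbb Z$. One matrix element across the bond separating positive from negative $\mu$ vanishes, so $\mathcal K$ is block triangular. The block with $\mu>0$ is equivalent to $K(b,g)$ in sector $p$. On the block with $\mu<0$, relabeling $\mu\to-\mu$ reverses the signs of $M_0$ and $M_1$. This gives $K(-b,-g)$ in sector $1-p$, which is equivalent to $K(-b,g)$ by a Fourier transform.

If $\varepsilon$ is an eigenvalue of neither block, both are invertible on rapidly decreasing sequences \cite{shubin}, and so is $\mathcal K-\varepsilon$. If $\varepsilon$ is an eigenvalue of the invariant block, $\mathcal K-\varepsilon$ is not injective. If it is an eigenvalue of the quotient block, $\mathcal K-\varepsilon$ is not surjective. By the Fredholm alternative for regular boundary-value problems, these last two properties are equivalent. Therefore Eq.~\eqref{eq:ode} has a nonzero solution with
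\begin{equation}
f(\varphi+2\pi)=i(-1)^pf(\varphi)
\label{eq:bloch}
\end{equation}
exactly when $\varepsilon$ is an eigenvalue of one of the two blocks.

The substitution $f=h\exp(\frac12\int_0^\varphi\alpha)$ turns Eq.~\eqref{eq:ode} into Hill's equation
\begin{equation}
h''=\left[\Gamma(\varphi)-\frac{\varepsilon}{8(1+\cos^2\varphi)}\right]h ,
\label{eq:hill}
\end{equation}
where $\Gamma$ is smooth, periodic and independent of $\varepsilon$, and $\Gamma(-\varphi)=\Gamma(\varphi)^*$. Let $\Delta$ be the trace of its monodromy matrix over $2\pi$. This matrix has unit determinant and depends analytically on $\varepsilon$, $b$ and $g$. By Eq.~\eqref{eq:flux}, condition \eqref{eq:bloch} says that $\sigma=i(-1)^pe^{-i\pi b/\sqrt2}$ is one of its eigenvalues. This is equivalent to $\Delta=\sigma+1/\sigma$, which is Eq.~\eqref{eq:disc}.

For real $\varepsilon$, the map $h(\varphi)\to h(-\varphi)^*$ preserves Eq.~\eqref{eq:hill} and sends any multiplier $\sigma$ to $1/\sigma^*$. Hence $\Delta$ is real. As $\varepsilon\to-\infty$, the Liouville-Green approximation, which allows complex $\Gamma$ \cite{olver}, gives
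\begin{equation}
\Delta\sim2\cosh\left(\sqrt{\frac{|\varepsilon|}8}\int_0^{2\pi}\frac{d\varphi}{\sqrt{1+\cos^2\varphi}}\right)\to+\infty .
\end{equation}

When $g=0$, the same argument applies with period $\pi$ and indices $\mu\in(2q+1)/4+2\mathbb Z$. The blocks are now $K(b,0)$ in sector $q$ and $K(-b,0)$ in sector $3-q$. The multiplier of $h$ is $e^{i\pi\mu-i\pi b/(2\sqrt2)}$, which gives Eq.~\eqref{eq:quarter}.

\emph{Nondegeneracy.} Now choose $\kappa=(2p+1)/4$, so that the indices $\mu=\kappa,\kappa+1,\dots$ span an invariant block. An eigenvector in sector $p$ then gives a solution of Eq.~\eqref{eq:ode} that is holomorphic for $\mathrm{Im}\,\varphi>0$. Two independent eigenvectors with the same eigenvalue would give a nonzero Wronskian that is holomorphic there. By Abel's formula this Wronskian is proportional to $\exp\int\alpha$.

The function $\alpha$ has at most a simple pole at the point $\varphi_0$ with $\cos\varphi_0=i$ and $\sin\varphi_0=-\sqrt2$. This point lies in the upper half plane, since $|e^{i\varphi_0}|=\sqrt2-1$. The residue there is
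\begin{equation}
\frac{b+ig}{2\sqrt2}-\kappa-\frac12 .
\end{equation}
The Wronskian can be holomorphic at $\varphi_0$ only if this residue is a nonnegative integer, which is condition \eqref{eq:exc}.

\section{Derivation of Eq.~\eqref{eq:sat}}\label{app:ent}

Let $\Psi_b$ be a ground state of $K+2b^2=(Q^2-b)^2+(P^2-b)^2$ with definite $q$. Since $(Q^2-b)^2\ge b(|Q|-\sqrt b)^2$, Eq.~\eqref{eq:trial} bounds $\langle(|Q|-\sqrt b)^2\rangle$ uniformly for $b\ge1$, and likewise for $P$. Let $\chi$ be the indicator function of $[-R,R]$, and let $D_j$ displace the origin to the $j$th of the four minima. For $\sqrt b>R$, Chebyshev's inequality gives
\begin{equation}
\Big\|\Psi_b-\sum_{j=1}^4D_j\chi(Q)\chi(P)D_j^\dagger\Psi_b\Big\|\le\frac CR .
\end{equation}
Any sequence $b\to\infty$ has a subsequence along which $D_j^\dagger\Psi_b$ converges weakly to some $\phi_j$. The operator $\chi(Q)\chi(P)$ is compact. Letting first $b$ and then $R$ tend to infinity shows that $\|\Psi_b-\sum_jD_j\phi_j\|\to0$. The four terms become orthogonal, and the fourfold symmetry then gives $\|\phi_j\|=1/2$.

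On Schwartz functions, $D_j^\dagger(K+2b^2)D_j/(4b)$ tends to $Q^2+P^2$. Passing to a further subsequence, $\phi_j$ is therefore an eigenfunction of $Q^2+P^2$, and by Eq.~\eqref{eq:trial} its eigenvalue is at most one. So it is proportional to the vacuum.

Thus $\Psi_b$ approaches an equal-weight superposition of four coherent states of $a$, with amplitudes $\zeta_j=\sqrt b\,e^{i\pi(2j+1)/4}$. Each is a product of coherent states of $d_1$ and $d_2$, with amplitudes $\zeta_j/\sqrt2$ and $i\zeta_j/\sqrt2$. For each species the four factors become orthogonal as $b\to\infty$. The Schmidt weights therefore tend to four copies of $1/4$, and $S_L\to3/4$.

\end{document}
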